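\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage,hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\thmref}[1]{Thm.~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Cor.~\ref{#1}}
\newcommand{\defref}[1]{Definition~\ref{#1}}

\title{A Short Proof that Hidden Cliques Can Be Found\\ in Linear Time with High Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

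\begin{document}
\maketitle

\begin{abstract}
In the model $G(n,\tfrac12,k)$, a clique on $k$ random vertices is added to a
uniformly random graph on $n$ vertices. Dekel, Gurel-Gurevich and Peres gave a
three-phase algorithm that recovers the clique in time $O(n^2)$, with failure
probability at most $\e^{-n^{\eps_0}}$, when $k=c\sqrt n$ and
$c>c_0\approx1.65$. We give a simpler proof of their theorem, for the same
algorithm and the same $c_0$. The main observation is that the first phase sees
the surviving clique vertices only through their degrees into disjoint sets.
Given these degrees, the edges from any non-clique vertex to these survivors are
still independent, so a single application of Hoeffding's inequality per vertex
settles both of the remaining phases. The only other tool is the
de Moivre--Laplace theorem, with no rate of convergence.
\end{abstract}

\section{Introduction}
A set of pairwise adjacent vertices in a graph is called a clique. Finding a
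largest clique is NP-hard \cite{Karp72}, and this has led to the study of the
problem on random inputs. In the hidden clique model $G(n,\tfrac12,k)$ of Jerrum
\cite{Jerrum92} and Ku\v{c}era \cite{Kucera95}, a set $K$ of $k$ vertices is drawn
uniformly from a set $V$ of $n$ vertices. All pairs inside $K$ are edges of the
graph $G$, and each other pair is decided by its own fair coin. The task is to
recover $K$ from $G$. We take $k=\lceil c\sqrt n\,\rceil$ for a constant $c$.

Dekel, Gurel-Gurevich and Peres \cite{DGP} proposed the following algorithm. It
has parameters $0<\alpha<1$ and $\beta>0$, and uses two integers $t$ and $k_t$,
which are specified in \defref{stop}. The first phase starts from $V_0=V$. In
iteration $i=0,\ldots,t-1$ it puts each vertex of $V_i$ into a sample $S_i$
independently with probability $\alpha$, tests the other vertices against the
sample, and keeps those that pass:
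\[
V_{i+1}=\big\{v\in V_i\setminus S_i:\ v\text{ has at least }
\tfrac12|S_i|+\tfrac\beta2\sqrt{|S_i|}\text{ neighbors in }S_i\big\}~.
\]
The second phase ranks the vertices of $V_t$ by decreasing degree in the induced
graph $G[V_t]$, with ties broken by a fixed order of $V$. It lets $K'$ be the
first $k_t$ of them, and $\tilde K$ the set of vertices of $V_t$ with at least
$\tfrac34k_t$ neighbors in $K'$. The third phase forms the subgraph $G'$ of $G$
induced by $\tilde K$ together with its common neighbors, and outputs the set
$K^*$ of the $k$ vertices of highest degree in $G'$. Iteration $i$ takes time
$O(n|S_i|+n)$, the samples are disjoint and $t=O(\log n)$, so the total running
time is $O(n^2)$.

\begin{theorem}[Dekel, Gurel-Gurevich and Peres]
\label{main}
For every $c>c_0$ there are $\alpha$, $\beta$ and $\eps_0>0$ such that, for all
large $n$, the algorithm outputs $K^*=K$ with probability at least
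$1-\e^{-n^{\eps_0}}$.
\end{theorem}

The constant $c_0$ is recalled in \defref{rates}; the value computed in
\cite{DGP} is about $1.65$.

The original proof has a separate argument for each phase. It follows the first
phase with polynomial error terms, obtained from the Berry--Esseen theorem. For
the second, it separates the clique degrees from the other degrees in $G[V_t]$.
For the third, it proves that any large enough subset of $K$ can be completed to
$K$, by a union bound over subsets and another comparison of degrees.

Our proof needs none of these three estimates. We let the first phase run until
almost all survivors belong to $K$, which can be verified with $o(1)$ error
terms. Then $K'$ lies almost entirely in $K$, whatever the degrees are. The
remaining difficulty is that $K'$ was chosen by looking at the edges, and we
remove it by a symmetry (\lemref{symmetry}). It follows that the threshold
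$\tfrac34k_t$ classifies every vertex of $G$ correctly, so the vertex set of $G'$
is already $K$. In \secref{refinements} we deduce that the last two phases can be
replaced by one vote, and we extend the proof to the variant in \cite{DGP} that
reaches $c=1.261$.

\subsection{Related Work}
Ku\v{c}era \cite{Kucera95} noted that degrees identify $K$ once $k$ is a large
multiple of $\sqrt{n\log n}$. Alon, Krivelevich and Sudakov \cite{AKS98} reached
$k=c\sqrt n$ with a spectral method, which ends with a vote at threshold
$\tfrac34$. Deshpande and Montanari \cite{DM15} reach every $c>1/\sqrt{\e}$ in
time $O(n^2\log n)$, with failure probability $o(1)$, by a moment analysis of
message passing. For recent polynomial time algorithms at this scale, see Kunisky
and Mao \cite{KM26}.

Apart from \cite{DGP}, the closest arguments are those of Feige and Ron
\cite{FR10} and of Mardia \cite{Mardia20}, both of which require $c$ to be large.
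Feige and Ron repeatedly delete a vertex of lowest degree, and succeed with
probability $2/3$ in time $O(n^2)$. Gheissari, Jagannath and Xu \cite{GJX23} use
the same process to analyze gradient descent. Mardia adapts the filter of
\cite{DGP} to fixed blocks of vertices in order to save space, and finishes with
a completion lemma.

The idea of pruning until the clique dominates appears in
\cite{FR10,Mardia20,GJX23}. From \cite{DGP} we take the algorithm, the rates
$\tau$ and $\rho$, and the observation that each iteration works on unread edges.
\lemref{oneiteration} is a cruder form of their estimate for one iteration.
Conditioning on degrees is a standard device for random graphs. What we add is its
use in place of the separate analyses of the last two phases.

\section{Proof of \thmref{main}}
\label{proof}
We fix $K$ and assume that $n$ is large. Every $o(1)$ term is bounded by a function
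of $n$ and the constant parameters alone, so it is uniform over the iterations.

\begin{notation}
We write $d_S(v)$ for the number of neighbors of $v$ in $S$, and $\Phibar(y)$ for
the probability that a standard Gaussian exceeds $y$. The vertices of
$V\setminus K$ are called outsiders. Put
\[
X_i=|V_i\cap K|~,\qquad Y_i=|V_i\setminus K|~,\qquad Q=V_t\cap K~.
\]
Let $B_i=S_i\setminus K$ for $i<t$, and let $B_t=V_t\setminus K$. The sets
$B_0,\ldots,B_t$ are pairwise disjoint.
\end{notation}

\begin{definition}
\label{rates}
Let $\tau=(1-\alpha)\Phibar(\beta)$ and
$\rho(x)=(1-\alpha)\Phibar(\beta-x\sqrt\alpha)$, and write $\rho=\rho(c)$. The
constant $c_0$ is the infimum of those $x$ for which some $\alpha,\beta$ give
$\rho(x)\ge\sqrt\tau$.
\end{definition}

Since $c>c_0$ and $\rho(x)$ is strictly increasing, we can fix $\alpha,\beta$ with
$\sqrt\tau<\rho<1$.

\begin{definition}
\label{stop}
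Define $0<\eps<\tfrac12$ by $\rho=\tau^{1/2-\eps}$, and set
$t=\big\lfloor\frac{(1-\eps)\log n}{\log(1/\tau)}\big\rfloor$ and
$k_t=\lfloor\rho^tk\rfloor$.
\end{definition}

This $k_t$ is the one used in \cite{DGP}, and $t$ is in the range allowed there
(for the rest of that range, see Remark~\ref{othert}). With these choices,
\begin{equation}
\label{scales}
\tau^tn=\Theta(n^{\eps})\qquad\text{and}\qquad
k_t=\Theta\big(n^{\eps+\eps(1/2-\eps)}\big)~.
\end{equation}
By Hoeffding's inequality (\thmref{hoeffding}), a sum $Z$ of $m\ge n^{\eps/4}$
independent indicators satisfies
\begin{equation}
\label{conc}
|Z-\E Z|\le m^{3/4}=o(m)~,
\end{equation}
except with probability at most $2\e^{-2n^{\eps/8}}$. In \secref{correctness} we
assume that \eqref{conc} holds each time we invoke it. In \secref{failure} we add
up the exceptional probabilities.

\subsection{Proving that the algorithm is correct}
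\label{correctness}

\subsubsection{The first phase}
Iteration $i$ reads only pairs with an endpoint in $S_i$, and then discards $S_i$.
Hence no pair inside $V_i$ has been read at the time when $V_i$ and $S_i$ are
determined. Those pairs that are not inside $K$ are still independent fair coins.

\begin{lemma}
\label{oneiteration}
Let $x>0$ be a constant and let $i<t$. If $Y_i\ge n^{2\eps/3}$ and
$X_i\ge x\sqrt{Y_i}$, then
\[
|B_i|=(\alpha+o(1))Y_i~,\qquad Y_{i+1}=(\tau+o(1))Y_i~,\qquad
X_{i+1}\ge(\rho(x)-o(1))X_i~.
\]
\end{lemma}
\begin{proof}
By \eqref{conc}, the sample has $a=(\alpha+o(1))X_i$ clique vertices and
$b=(\alpha+o(1))Y_i$ outsiders. Thus $a,b\to\infty$ and
$a\ge(x\sqrt\alpha-o(1))\sqrt b$. Given $S_i$, the vertices of $V_i\setminus S_i$
pass the test independently. By the de Moivre--Laplace theorem (\thmref{clt}), an
outsider passes with probability $\Phibar(\beta)+o(1)$. A clique vertex $u$ has
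$d_{S_i}(u)=a+d_{B_i}(u)$, so it passes when $2d_{B_i}(u)-b$ is at least
\[
\beta\sqrt{a+b}-a\ \le\ \beta\sqrt b-(a-\beta\sqrt a)\ \le\
\big(\beta-x\sqrt\alpha+o(1)\big)\sqrt b~.
\]
This has probability at least $\Phibar(\beta-x\sqrt\alpha)-o(1)$. Now apply
\eqref{conc} to the tests of the $Y_i-b$ outsiders and to the tests of the $X_i-a$
clique vertices.
\end{proof}

\begin{cor}
\label{firstphase}
At the end of the first phase,
\begin{enumerate}[(a)]
\item $Y_t=o(k_t)$ and $X_t\ge k_t$;
\item $d_{B_i}(u)\le\tfrac23|B_i|$ for all $u\in Q$ and $0\le i\le t$.
\end{enumerate}
\end{cor}
\begin{proof}
Fix $c'$ with $c<c'<c\rho/\sqrt\tau$. The hypotheses of \lemref{oneiteration} hold
at step $0$ with $x=c$. Suppose that they hold with $x=c$ at steps $0,\ldots,i-1$,
where $1\le i\le t$. Since $i=O(\log n)$, we get
\[
Y_i=(\tau+o(1))^i(n-k)=\tau^in^{1+o(1)}\ge n^{\eps-o(1)}
\qquad\text{and}\qquad
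\frac{X_i}{\sqrt{Y_i}}\ge\Big(\frac{\rho}{\sqrt\tau}-o(1)\Big)c\ge c'~.
\]
So they hold at step $i$ as well, even with $x=c'$. Therefore
$Y_t=n^{\eps+o(1)}$, which is $o(k_t)$ by \eqref{scales}. Also, since
$\rho(c')>\rho$ and $t\to\infty$,
\begin{equation}
\label{lower}
X_t\ge(\rho-o(1))\,(\rho(c')-o(1))^{t-1}k\ge\rho^tk~.
\end{equation}
For (b), note that $|B_i|\ge n^{\eps-o(1)}$. At the time when $B_i$ is determined,
$d_{B_i}(u)$ has law $\Bin(|B_i|,\tfrac12)$ for every $u\in V_i\cap K$. Apply
\eqref{conc} to each of these degrees, and recall that $Q\subseteq V_i\cap K$.
\end{proof}

\subsubsection{The second and third phases}
The \emph{record} of a run consists of all the sets $V_i$ and $S_i$, together with
the numbers $d_{B_i}(u)$ for $u\in Q$ and $0\le i\le t$. The next lemma is exact,
and does not use \eqref{conc}.

\begin{lemma}
\label{symmetry}
Let $v$ be any outsider. Given the record, the events ``$uv$ is an edge'', for
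$u\in Q$, are independent. The event for $u$ has probability $d_{B_i}(u)/|B_i|$ if
$v\in B_i$, and $\tfrac12$ if $v$ is in no $B_i$.
\end{lemma}
\begin{proof}
Fix a possible record. Consistently with it, fix the sampling coins and all pairs
except those between $Q$ and $V\setminus K$. No vertex of $Q$ is ever sampled, so
the remaining pairs enter only the tests of the vertices $u\in Q$. These tests see
only $d_{S_i}(u)=|S_i\cap K|+d_{B_i}(u)$. Hence the remaining pairs produce our
record if and only if every $d_{B_i}(u)$ takes its recorded value. These
constraints concern disjoint sets $\{u\}\times B_i$ of fair coins. Given the
constraints, the neighborhoods of the vertices $u$ in the sets $B_i$ are therefore
independent uniform subsets of the recorded sizes, and the unconstrained coins are
unaffected.
\end{proof}

\begin{cor}
\label{vote}
We have $\{v\in V: d_{K'}(v)\ge\tfrac34k_t\}=K$, and $K^*=K$.
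\end{cor}
\begin{proof}
Statements (a) and (b) of \corref{firstphase} are properties of the record. We
condition on a record that has them, and on nothing else. Let $L$ be the $k_t$
members of $Q$ that come first in the ranking of the second phase. The degree of
$u\in Q$ in $G[V_t]$ is $X_t-1+d_{B_t}(u)$, so the record determines $L$. Moreover,
$K'\cap K\subseteq L$ and $|K'\setminus K|\le Y_t=o(k_t)$.

Let $v$ be an outsider. By \lemref{symmetry} and (b), $d_L(v)$ is a sum of $k_t$
independent indicators, each of mean at most $\tfrac23$. So \eqref{conc} gives
\[
d_{K'}(v)\le d_L(v)+Y_t\le\big(\tfrac23+o(1)\big)k_t<\tfrac34k_t~.
\]
On the other hand, every vertex of $K$, and every common neighbor of $Q$, has at
least $k_t-Y_t-1\ge\tfrac34k_t$ neighbors in $K'$. This proves the first claim, so
$\tilde K=Q$. It also shows that no outsider is a common neighbor of $Q$. Thus the
vertex set of $G'$ is $K$, and $K^*=K$.
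\end{proof}

\subsection{Summing the failure probabilities}
\label{failure}
To prove \corref{firstphase} we applied \eqref{conc} to at most $4t+(t+1)k$ sums.
As long as \eqref{conc} has not failed at an earlier stage, each of them is,
conditionally on the earlier stages, a sum of at least $n^{\eps/4}$ independent
indicators. Given a record satisfying (a) and (b), \corref{vote} uses at most $n$
more such sums. Hence
\[
\pr(K^*\ne K)\le\big(4t+(t+1)k+n\big)\cdot2\e^{-2n^{\eps/8}}\le\e^{-n^{\eps/8}}~.
\]
This proves \thmref{main}, with $\eps_0=\eps/8$. \qed

\begin{remark}
The analysis of the second phase in the arXiv version of \cite{DGP} takes $X_t$ to
be $(1+o(1))k_t$. In fact, the first inequality in \eqref{lower} shows that
$X_t/k_t\to\infty$, because clique vertices pass more often as $X_i/\sqrt{Y_i}$
grows. The proof above uses only $X_t\ge k_t$.
\end{remark}

\section{Refinements}
\label{refinements}
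Nothing in this section is needed for \thmref{main}.

\subsection{Other ways to finish the algorithm}
The proof shows that the second and third phases can be replaced by a single vote.

\begin{cor}
With probability at least $1-\e^{-n^{\eps/8}}$, we have
$K=\{v\in V:d_{V_t}(v)\ge\tfrac34|V_t|\}$.
\end{cor}
\begin{proof}
Use $Q$ in place of $L$ in the proof of \corref{vote}. An outsider has at most
$(\tfrac23+o(1))X_t+Y_t$ neighbors in $V_t$, a clique vertex has at least $X_t-1$,
and $Y_t=o(X_t)$.
\end{proof}

\begin{remark}
\label{othert}
In \cite{DGP} one may stop at $t=\lfloor\theta\log n/\log(1/\tau)\rfloor$ for any
fixed $0<\theta<1$. Adding Ku\v{c}era's observation extends our proof to all these
choices, with $\eps_0$ depending on $\theta$. Replace $\eps$ by $1-\theta$ in the
size thresholds of \eqref{conc} and \lemref{oneiteration}. The only conclusion that
may be lost is $Y_t=o(k_t)$, and it served only to bound $|K'\setminus K|$. Now
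$k_t^2/Y_t=n^{2\eps\theta+o(1)}$, so
$X_t^2/|V_t|\ge\tfrac12\min\{k_t,k_t^2/Y_t\}\ge n^{\Omega(1)}$. In $G[V_t]$, the
expected degree of a clique vertex exceeds that of an outsider by
$\tfrac12(X_t-1)$. By \thmref{hoeffding}, $K'\subseteq K$ except with probability
$\e^{-n^{\Omega(1)}}$, which we add to the failure probability.
\end{remark}

\subsection{The variant for smaller cliques}
The variant in \cite{DGP} has a third parameter $\eta>0$. It still discards all of
$S_i$, but it tests the vertices of $V_i\setminus S_i$ against the set
\[
\tilde S_i=\big\{v\in S_i:d_{S_i}(v)\ge\tfrac12|S_i|+\tfrac\eta2\sqrt{|S_i|}\big\}
\]
in place of $S_i$. Keep $\tau$ as before, put $\gamma=\alpha\Phibar(\eta)$ and
$\delta(x)=\alpha\Phibar(\eta-x\sqrt\alpha)$, and redefine
\[
\rho(x)=(1-\alpha)\Phibar\big(\beta-x\delta(x)/\sqrt\gamma\big)~.
\]
This function is again strictly increasing for $x>0$. As computed in \cite{DGP},
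the parameters $\alpha=0.8$, $\beta=2.3$ and $\eta=1.2$ give
$\rho(1.261)/\sqrt\tau\approx1.0008$.

\begin{theorem}[Dekel, Gurel-Gurevich and Peres]
If $\rho(c)>\sqrt\tau$, then the variant, with $\eps$, $t$ and $k_t$ as in
\defref{stop}, outputs $K$ with probability at least $1-\e^{-\Omega(n^{\eps/8})}$.
\end{theorem}
\begin{proof}
For $i<t$, let $B_i=\tilde S_i\setminus K$ and add $\tilde S_i$ to the record.
Assume the hypotheses of \lemref{oneiteration}. By the calculation in its proof, an
outsider in $S_i$ enters $\tilde S_i$ with probability $\Phibar(\eta)+o(1)$, and a
clique vertex in $S_i$ enters with probability at least
$\Phibar(\eta-x\sqrt\alpha)-o(1)$. Each pair inside $S_i$ influences only two of
these events. We may therefore use \thmref{readtwo}, with $s=m^{3/4}$, in place of
\eqref{conc}. It shows that $\tilde S_i$ has $b=(\gamma+o(1))Y_i$ outsiders and
$a\ge(\delta(x)-o(1))X_i$ clique vertices, so
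$a\ge(x\delta(x)/\sqrt\gamma-o(1))\sqrt b$. The choice of $\tilde S_i$ reads only
pairs inside $S_i$. The rest of \secref{proof} now applies with the new $\rho(x)$.
\end{proof}

\section{Discussion}
The completion lemma of \cite{DGP} recovers $K$ from a subset chosen by an
adversary, and it remains of independent interest. \thmref{main} does not need it,
because the subset that the algorithm finds is far from adversarial.
\lemref{symmetry} does not use the form of the threshold. It holds for any filter
that judges vertices only by their degrees into discarded samples.

The simplicity of the first phase comes from reading each pair at most once. The
smaller constant of \cite{DM15} is obtained by reading the same pairs many times.

\begin{question}
What is the smallest $c$ for which a filter that scores vertices only on previously
unread pairs can isolate a part of the clique, in time $O(n^2)$ and with failure
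probability $\e^{-n^{\Omega(1)}}$?
\end{question}

\appendix
\section{Probabilistic tools}
The proof of \thmref{main} uses only the following two classical results.

\begin{theorem}[de Moivre, Laplace; see \cite{Durrett10}]
\label{clt}
As $m\to\infty$, uniformly in $y\in\mathbb{R}$,
\[
\pr\big(2\,\Bin(m,\tfrac12)-m\ge y\sqrt m\,\big)\to\Phibar(y)~.
\]
\end{theorem}

\begin{theorem}[Hoeffding \cite{Hoeffding63}]
\label{hoeffding}
If $Z$ is a sum of $m$ independent indicators, not necessarily with equal means,
then $\pr(|Z-\E Z|\ge s)\le2\e^{-2s^2/m}$ for all $s>0$.
\end{theorem}

The next result is used only for the variant in \secref{refinements}.

\begin{theorem}[Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS15}]
\label{readtwo}
Let $Z$ be a sum of $m$ indicators that are functions of a family of independent
random variables, each of which influences at most two of the indicators. Then
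$\pr(|Z-\E Z|\ge s)\le2\e^{-s^2/m}$ for all $s>0$.
\end{theorem}

\end{document}
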